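\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\T}{\mathfrak T}
\newcommand{\Teich}{\mathcal T(M)}
\newcommand{\ML}{\mathcal{ML}(M)}
\newcommand{\Proj}{\mathcal P(M)}
\newcommand{\Pat}{\mathcal C}
\newcommand{\Zt}{\widetilde Z}
\newcommand{\Vt}{\widetilde V}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\dev}{\operatorname{dev}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{The ideal Thurston--Andreev theorem on grafted surfaces}
\author{Claude}
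\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper extends the convex ideal case of the Thurston--Andreev theorem, for $\chi(M)<0$, from hyperbolic surfaces to all complex projective surfaces. Leibon \cite{Le1,Le2} proved that a Delaunay disk pattern on a hyperbolic surface is determined, together with the surface, by its angles, and that the possible angles are cut out by linear conditions. Bobenko and Springborn \cite{BS} treated arbitrary cell decompositions and put the conditions in the form that Rivin \cite{Ri} had found on the sphere.

Disks and angles make sense on any projective surface. By a theorem of Thurston, each such surface arises in exactly one way by grafting a hyperbolic metric $m$ along a measured lamination $\lambda$, and the hyperbolic surfaces are those with $\lambda=0$. We prove existence and uniqueness, under necessary and sufficient linear conditions, for \emph{every} $\lambda$ (theorem \ref{main}). Only one of the classical conditions changes: the angle sum along a loop, which had to be positive, must now exceed the intersection number of the loop with $\lambda$. In three-dimensional terms, the plane lying under Leibon's polyhedra becomes a pleated surface, and we characterize the bending on both sides of the resulting non-convex region. We also prove that $m$ can be prescribed in place of $\lambda$, with no restriction on $m$ (theorem \ref{coords}).

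Patterns on projective surfaces were first studied systematically by Kojima, Mizushima and Tan \cite{KMT1,KMT2}, in the case of circle packings. They conjectured that the packings with a given nerve are parametrized by the underlying conformal structure, and in their work on this conjecture they showed that the grafting laminations which occur form a bounded set. Schlenker and Yarmola \cite{SY} proved that the map to conformal structures is proper for all Delaunay patterns. Bonsante and Wolf \cite{BW} for packings, and Schlenker \cite{Sc} for Delaunay patterns, proved that the space of patterns with given angles is a manifold. Lam \cite{La1} settled the case of the torus, and Li and Xiang \cite{LX} have recently proposed a proof of the conjecture for packings whose nerve is a triangulation. Our theorems concern the two Thurston coordinates instead of the conformal structure. They hold for all Delaunay angles, they identify the bounded set of \cite{KMT2} exactly, and they show that either coordinate alone determines the pattern.

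The proof has a non-linear and a linear part. The non-linear part rests on a Hermitian form built from Penner's formula for the Weil--Petersson form, which Lam \cite{La2} applied to circle patterns. Its value on one ideal tetrahedron is the K\"ahler metric of David and Eynard \cite{DE}. Li and Xiang \cite{LX} use the same Hermitian form over a fixed conformal structure, and they too use the fact that deleting a vertex changes it by a sum of squares. The step particular to this paper is its positivity over a fixed lamination. Leibon's prisms give positivity up to a bounded error per vertex, and we eliminate the error by deleting almost all of the vertices in a tower of finite covers. The linear part compares angle sums with intersection numbers by inflating a chain of disks.

Section \ref{statements} sets up the notation and states the theorems. Section \ref{nonlinear} proves local rigidity and describes how patterns degenerate. Section \ref{linear} derives the new linear condition and completes the proofs. Section \ref{comments} discusses circle packings, surfaces with boundary, and what remains open.

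\section{Statements and Notation}\label{statements}

\subsection{Disks on a Projective Surface}

Let $M$ be a closed connected oriented surface with $\chi=\chi(M)<0$, and let $\Gamma=\pi_1(M)$. We write $\Teich$, $\ML$ and $\Proj$ for its spaces of marked hyperbolic metrics, measured laminations and marked complex projective structures. A projective structure $Z$ has universal cover $\Zt$ and developing map $\dev:\Zt\to\CP$.

An open round disk in $\CP$ is a set $\{h>0\}$, where
\[
h(z)=h_2|z|^2+2\Re(\bar h_1z)+h_0,\qquad h_0,h_2\in\R,\qquad |h_1|^2-h_0h_2=1 .
\]
The pairing
\begin{equation}\label{pairing}
\langle D,D'\rangle=\Re(\bar h_1h_1')-\tfrac12(h_0h_2'+h_2h_0')
\end{equation}
is M\"obius invariant. When the two circles cross, it is the cosine of the angle $\angle(D,D')$ between their outward normals.

A \emph{disk} in an open set $Y\subset\Zt$ is an open subset which $\dev$ maps homeomorphically onto a round disk. We often identify it with its image. An \emph{ideal point} of $D$ in $Y$ is a point of the circle $\partial\dev(D)$ to which $(\dev|_D)^{-1}$ does not extend continuously as a map into $Y$. Unless we say otherwise, $Y=\Zt$. A disk is \emph{bounded} if its closure in $\Zt$ is compact, or equivalently if it has no ideal point. If two disks meet, then $\dev$ is injective on their union, so neither contains an ideal point of the other. Since $\Zt$ contains no conformal copy of $\C$, an increasing union of disks is a disk.

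A \emph{support disk} is a disk with at least two ideal points. Its \emph{core} is the convex hull of these points in its Poincar\'e metric. We use Thurston's construction in the following form; see \cite{KT,KP,EM} and the accounts in \cite{Du,Ba}.

\begin{fact}\label{thurston}
Grafting, $(m,\lambda)\mapsto\Gr_\lambda m$, is a homeomorphism $\Teich\times\ML\to\Proj$. For $Z=\Gr_\lambda m$ the following hold.
\begin{enumerate}
\item[(a)] Each $x\in\Zt$ lies in the core of exactly one support disk $B(x)$, which depends continuously on $x$.
\item[(b)] Normalize so that $\dev(x)=\infty$. The union of the disks containing $x$ develops injectively onto the complement of a compact set $K_x\subset\C$. The ideal points of such a disk are the points of $K_x$ on its boundary, and $B(x)$ is the exterior of the smallest circle enclosing $K_x$.
\item[(c)] The support disks are the points of the $\R$-tree $(\mathcal R,d)$ dual to $\lambda$. An element $g\in\Gamma$ acts on this tree with translation length $i(\lambda,g)$.
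\item[(d)] The distance $d(B,B')$ is the infimum of $\sum\angle(B_j,B_{j+1})$ over the subdivisions of the segment $[B,B']$ in which consecutive disks meet. In particular $d(B,B')\le\angle(B,B')$ if $B$ and $B'$ meet.
\end{enumerate}
\end{fact}

We will need to assign a support disk to every bounded disk. The assignment below is the retraction onto the initial singularity familiar from de Sitter geometry \cite{BB}.

\begin{lemma}\label{retract}
There is a continuous equivariant map $f$ from bounded disks to $\mathcal R$ such that $\overline D\subset f(D)$, and such that the center of $D$ in the Poincar\'e metric of $f(D)$ lies in the core of $f(D)$.
\end{lemma}

\begin{proof}
Take $x\in D$. Then $K_x$ is a compact subset of the hyperbolic plane $\CP-\overline D$. It lies in a unique smallest closed ball, which varies continuously with $D$. Let $f(D)$ be the complement of this ball. Among the disks containing $\overline D$ it maximizes the modulus of the annulus $f(D)-\overline D$, so it does not depend on $x$. Make $D$ and $f(D)$ concentric. Minimality of the ball then says that the ideal points of $f(D)$ lie in no open half circle, so the common center is in their convex hull. Continuity in the metric $d$ follows from fact \ref{thurston}(d).
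\end{proof}

Recall that holonomy is a local biholomorphism from $\Proj$ to the character variety \cite{Du}. The next fact is due to Bonahon. Part (a) is in \cite{Bo1}, and part (b) is Theorem 3, the remark following it, and Proposition 5 of \cite{Bo2}.

\begin{fact}\label{bonahon}
\begin{enumerate}
\item[(a)] Let $\nu$ be a maximal lamination containing the support of $\lambda$. The shear cocycle $\sigma(m)$ identifies $\Teich$ real analytically with an open subset of the space of real transverse cocycles for $\nu$. The holonomy of $\Gr_\lambda m$ is $\varphi_\nu(\sigma(m)+i\lambda)$, where $\varphi_\nu$ is a local biholomorphism. In particular $m\mapsto\Gr_\lambda m$ is a real analytic immersion.
\item[(b)] The map $\Gr_\lambda m\mapsto m$ is $C^1$. Any tangent vector to $\Proj$ at $\Gr_\lambda m$ has the form $d\varphi_\nu(\dot\sigma+i\dot\lambda)$ for some such $\nu$, where $\dot\lambda$ is a real cocycle and $\dot\sigma$ is the induced variation of $\sigma(m)$.
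\end{enumerate}
\end{fact}

We also record a standard continuity property, with its short proof.

\begin{lemma}\label{cone}
The differential of $m\mapsto\Gr_\lambda m$ depends continuously on $(m,\lambda)$.
\end{lemma}

\begin{proof}
Any quasi-Fuchsian representation $\rho$ can be bent along a weighted simple closed curve $\lambda$. One multiplies $\rho(g)$ by rotations about the axes of the lifts of the curve crossed by a path representing $g$. The result is holomorphic in $\rho$. When $\rho$ and $\lambda$ stay in compact sets, each rotation is $I+O(\text{weight})$ and the total weight is bounded, so the product is bounded. The Fuchsian locus is a set of uniqueness for holomorphic functions, and on it these representations are the holonomies of $\Gr_\lambda m$. Weighted simple closed curves are dense in $\ML$ and grafting is continuous. By Vitali's theorem, the characters of $\Gr_\lambda m$ therefore extend for all $\lambda$ to holomorphic functions of $\rho$ which depend continuously on $\lambda$. Their derivatives do so as well.
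\end{proof}

\subsection{Ideal Disk Patterns}

Let $V\subset Z$ be a finite non-empty set. We call the points of its preimage $\Vt\subset\Zt$ vertices and write $z_v=\dev(v)$. A disk is \emph{empty} if it contains no vertex, and $V$ is \emph{filling} if every empty disk is bounded. On a hyperbolic surface every $V$ is filling.

A filling set has a Delaunay decomposition. Its faces are the ideal polygons spanned, in the Poincar\'e metric, by the vertices on the boundary of an empty disk having at least three of them. Its edges join \emph{neighbors}, that is, pairs which are the only vertices on the boundary of some empty disk. The empty disks through the ends of an edge $e$ form a pencil running between the disks of the two adjacent faces. Let $\psi^e\in(0,\pi)$ be the angle between these two disks. This is the angle complement of \cite{Le1}, where the intersection angle is $\theta^e=\pi-\psi^e$. The two faces are separated by a lune of angle $\psi^e$, and the faces and lunes tile $\Zt-\Vt$. We may cut the faces into triangles by diagonals, to which we give the angle $0$. Each triangle $t$ then has a disk $D_t$ and an ideal triangle $\Delta_t\subset D_t$.

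Now let $\T$ be a decomposition of $M$ into finitely many triangles glued along their sides, with vertex set $V$ and edge set $E$.

\begin{definition}
Let $p=(\psi^e)\in[0,\pi)^E$. An ideal disk pattern with angles $p$ is a projective structure on $M$ for which $V$ is filling and $\T$ is a triangulated Delaunay decomposition with these angles. Everything is taken up to isotopy fixing $V$. The space of such patterns is $\Pat(p)$.
\end{definition}

If $e=ij$ lies between the positively oriented triangles $ijk$ and $jil$, its cross ratio
\[
X_e=-\frac{(z_k-z_i)(z_l-z_j)}{(z_i-z_l)(z_j-z_k)}
\]
has argument $\psi^e$. The pairs $(Z,V)$ form a complex manifold of dimension $3|\chi|+|V|$, with local coordinates given by the holonomy and the $z_v$, up to M\"obius transformations. We use the following standard descriptions of Delaunay patterns; see \cite{SY,La2}.

\begin{fact}\label{delaunay}
\begin{enumerate}
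\item[(a)] Put $z_v=\infty$. The neighbors of $v$ are the corners of a convex polygon $P_v$ whose exterior angles are the corresponding $\psi^e$. The empty disks with $v$ on their boundary are the half planes missing $P_v$.
\item[(b)] A pattern is recovered from its cross ratios by gluing triangles and lunes. If $\Pat(p)$ is non-empty, the numbers $\log|X_e|$ identify it with the closed subset of $\R^E$ on which all the polygons $P_v$ close up.
\item[(c)] Under a small change of $(Z,V)$ a filling set remains filling, and the new Delaunay decomposition is the old one with some diagonals added.
\end{enumerate}
\end{fact}

\begin{observation}\label{finite}
If $V$ is filling, a disk containing only finitely many vertices is bounded.
\end{observation}

\begin{proof}
At each boundary point the disk has a small tangent subdisk which is empty, and hence bounded. So no boundary point is ideal.
\end{proof}

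\subsection{A Thurston--Andreev Theorem for Every Lamination}

A \emph{loop} is a closed path in the dual graph of $\T$ which never backtracks. For a loop $\gamma$ let $\psi(\gamma)$ be the sum of the $\psi^e$ over the edges it crosses, counted with multiplicity. The \emph{link} of a vertex is the loop going once around it. The first two conditions are classical, and we give the second in the form used in \cite{Ri,BS}.
\begin{align*}
(n_1)\qquad&\psi(\gamma)=2\pi\quad\text{for every link }\gamma.\\
(n_2)\qquad&\psi(\gamma)>2\pi\quad\text{for every other loop $\gamma$ which is null-homotopic in }M.
\end{align*}

Both hold for every pattern. Condition $(n_1)$ follows from fact \ref{delaunay}(a), and Rivin's argument gives $(n_2)$ as follows. The ideal triangles of $H^3$ spanned by the $z_v$ form a pleated surface with exterior dihedral angles $\psi^e$, whose induced metric is a complete hyperbolic metric on $M-V$. A loop which is not a multiple of a link is represented by a closed geodesic crossing the same edges. If the loop is null-homotopic in $M$, this geodesic develops to a closed polygon in $H^3$ whose exterior angle at $e$ is at most $\psi^e<\pi$. The exterior angles of such a polygon sum to more than $2\pi$.

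The third condition involves the lamination.
\[
(n_3^\lambda)\qquad \psi(\gamma)>i(\lambda,\gamma)\quad\text{for every loop }\gamma.
\]
For $\lambda=0$ this is the loop condition $(n_3)$ of \cite{Le1}. Lemma \ref{few} will show that it need only be checked on the finitely many loops which cross no edge twice in the same direction.

\begin{theorem}\label{main}
Let $p\in[0,\pi)^E$ and $\lambda\in\ML$. There is an ideal disk pattern with angles $p$ whose projective structure has grafting lamination $\lambda$ if and only if $(n_1)$, $(n_2)$ and $(n_3^\lambda)$ hold. The pattern, including its projective structure, is unique.
\end{theorem}

The case $\lambda=0$ is known, and we will use it. Indeed $(n_3^0)$ says that erasing the edges with $\psi^e=0$ leaves a decomposition into polygons. By \cite[Theorem 4]{BS}, a cell decomposition with angles in $(0,\pi)$ satisfying $(n_1)$ and $(n_2)$ is realized by exactly one pattern on exactly one hyperbolic surface.

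Write $\beta:\Pat(p)\to\ML$ and $\mu:\Pat(p)\to\Teich$ for the maps sending a pattern on $\Gr_\lambda m$ to $\lambda$ and to $m$. Let
\[
K(p)=\{\lambda\in\ML : (n_3^\lambda)\text{ holds}\}.
\]

\begin{theorem}\label{coords}
Suppose $p\in[0,\pi)^E$ satisfies $(n_1)$, $(n_2)$ and $(n_3^0)$. Then $\Pat(p)$ is a real analytic manifold of dimension $3|\chi|$, and
\begin{enumerate}
\item[(a)] $\beta$ is a homeomorphism onto $K(p)$, which is a bounded, open, star-shaped neighborhood of $0$;
\item[(b)] $\mu$ is a $C^1$ diffeomorphism onto $\Teich$.
\end{enumerate}
\end{theorem}

\section{The Non-linear Argument}\label{nonlinear}

We begin with the Hermitian form. Consider points of $\CP$ moving smoothly with a real parameter, each with a chosen smooth lift $\hat v\in\C^2-0$. A dot denotes the derivative at time zero. For distinct points put
\[
a_{vw}=a_{wv}=\big(\log\det(\hat v,\hat w)\big)^{\textstyle\cdot}\in\C .
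\]
This is unchanged if all the lifts are moved by a time dependent element of $SL_2(\C)$. Write $a\wedge b=\Im(\bar ab)$, and define
\begin{align*}
q(u,v,w)&=a_{uv}\wedge a_{vw}+a_{vw}\wedge a_{wu}+a_{wu}\wedge a_{uv},\\
J(x;u,v,w)&=q(u,v,w)-q(x,u,v)-q(x,v,w)-q(x,w,u).
\end{align*}
Both are alternating in their arguments. Rescaling the lift of $x$ adds one constant $c$ to every $a_{xv}$, and so
\begin{equation}\label{gauge}
q(x,v,w)\quad\text{changes by}\quad c\wedge(a_{xv}-a_{xw}).
\end{equation}
Hence $J$ does not depend on the lifts. Move $x,u,v,w$ to $\infty,0,1,\zeta$ and use the lifts $(1,0)$, $(0,1)$, $(1,1)$, $(\zeta,1)$. Only $a_{vw}=\dot\zeta/(\zeta-1)$ and $a_{wu}=\dot\zeta/\zeta$ survive, so
\begin{equation}\label{tet}
J(x;u,v,w)=\frac{\Im\zeta}{|\zeta(1-\zeta)|^2}\,|\dot\zeta|^2 .
\end{equation}
The coefficient is $-\frac12$ times the Laplacian of the volume of the ideal tetrahedron of shape $\zeta$.

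Now let $(Z,V)$ vary smoothly, with $V$ filling at time zero, and choose lifts of the $z_v$ which are equivariant up to sign. Define
\[
Q(V)=\sum_t q(t),
\]
where $t$ runs over the positively oriented triangles of a triangulated Delaunay decomposition of $Z$ at time zero. By (\ref{gauge}), $Q$ does not depend on the lifts. It does not depend on the diagonals, because $J$ vanishes on four concyclic points. The $a_{vw}$ can be taken complex linear in the tangent vector to the variation, so $Q$ is a Hermitian form in that vector. By fact \ref{delaunay}(c) it is continuous in $(Z,V)$.

For the edge $e=ij$ between $ijk$ and $jil$, the coefficient of $\Re a_{ij}$ in $Q$ is
\[
\Im(a_{jk}-a_{ki}+a_{il}-a_{lj})=-\Im(\dot X_e/X_e).
\]
Therefore
\begin{equation}\label{schlafli}
Q(V)=-\sum_e \Re(a_e)\,(\arg X_e)^{\textstyle\cdot},
\end{equation}
and $Q$ vanishes on every variation which preserves the angles to first order.

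Let $N_\lambda$ be the manifold of pairs $(\Gr_\lambda m,V)$ with $\lambda$ fixed. Its real dimension is $3|\chi|+2|V|$.

\begin{proposition}\label{positive}
For every $\lambda$, the form $Q$ is positive definite on the tangent space of $N_\lambda$ at each filling pair.
\end{proposition}

We prove this in sections \ref{deleting} to \ref{thinning}. Here is how it is used.

\begin{corollary}\label{local}
If $\Pat(p)$ is non-empty, it is a real analytic manifold of dimension $3|\chi|$, and $\beta:\Pat(p)\to\ML$ is a local homeomorphism.
\end{corollary}

\begin{proof}
Near a given pattern, $\Psi=(\arg X_e)_{e\in E}$ is a real analytic function of $(Z,V)$, and $\Psi^{-1}(p)=\Pat(p)$ by fact \ref{delaunay}(c). The product of the $X_e$ around a vertex is $1$, so $\Psi$ takes values in the affine space defined by $(n_1)$. These equations are independent, since a function on $V$ whose values at the two ends of every edge sum to zero vanishes on every triangle. The affine space thus has dimension $|E|-|V|=3|\chi|+2|V|$.

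By (\ref{schlafli}) and proposition \ref{positive}, the differential of $\Psi|_{N_\lambda}$ is injective, and hence invertible. So $\Psi$ is a submersion, which gives the first claim. By lemma \ref{cone} we may apply the implicit function theorem with $\lambda$ as a continuous parameter. For each nearby $\lambda'$ there is exactly one nearby point of $N_{\lambda'}$ with $\Psi=p$, and it depends continuously on $\lambda'$.
\end{proof}

To make this global we need to know how patterns degenerate. The following lemma is proved in section \ref{boundary}.

\begin{lemma}\label{degenerate}
Suppose a sequence in $\Pat(p)$, with grafting laminations $\lambda_k$, leaves every compact set. Then there is a loop $\gamma$ such that $i(\lambda_k,\gamma)\to\psi(\gamma)$ along a subsequence.
\end{lemma}

\subsection{Deleting Vertices}\label{deleting}

Say that a set of points \emph{moves rigidly} if their velocities are the values of a single holomorphic vector field on $\CP$. Such a field is determined by its values at three points. Call $I\subset V$ \emph{independent} if no two points of its preimage $\widetilde I$ are neighbors.

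\begin{lemma}\label{delete}
If $V$ is filling and $I\subset V$ is independent, then $V-I$ is filling and $Q(V-I)\le Q(V)$. If equality holds, then each $v\in\widetilde I$ moves rigidly together with its neighbors.
\end{lemma}

\begin{proof}
Let $D$ be a disk missing $\Vt-\widetilde I$. Suppose it contains two vertices. Take one, $v$, and let $w$ be another which is nearest to $v$ in the Poincar\'e metric of $D$. The disk with diameter $vw$ shows that $v$ and $w$ are neighbors, contrary to independence. So $D$ contains at most one vertex, and it is bounded by observation \ref{finite}. Thus $V-I$ is filling.

The new faces whose disks contain no point of $\widetilde I$ are the old faces with their corners at $\widetilde I$ cut off. Next let $v\in\widetilde I$ and put $z_v=\infty$. A disk whose only vertex is $v$ is the union of $v$ and empty half planes. By fact \ref{delaunay}(a), these disks are exactly the exteriors of the circles enclosing $P_v$. The corresponding new faces are the cells of the farthest point Delaunay subdivision of the convex polygon $P_v$.

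So, with a suitable choice of diagonals, the new triangulation comes from the old one by replacing the triangles at each $v\in I$ with a triangulation of $P_v$ by its corners. The terms belonging to diagonals of $P_v$ cancel in pairs, and
\[
Q(V-I)-Q(V)=\sum_{v\in I}\ \sum_{(u_1,u_2,u_3)}J(v;u_1,u_2,u_3),
\]
where the inner sum is over the new triangles in $P_v$. Each of these runs clockwise in the plane, since its disk contains $\infty$. By (\ref{tet}) every term is at most $0$. If all the terms vanish, every triangle keeps its shape to first order, so $P_v$ moves by an infinitesimal similarity.
\end{proof}

\subsection{Prisms and Cones: A Lower Bound}

In this section $\lambda$ is a simple closed curve $L$ with weight $\tau>0$, and we orient $L$. The tree $\mathcal R$ is simplicial. It has one vertex $D_\Pi$ for each component $\Pi$ of the complement of the lifts of $L$ in $H^2$, and one edge for each lift $\ell$.

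Normalize $\dev$ so that the forward end $\xi$ of $\ell$ is $\infty$ and its other end is $0$. The stabilizer $\Gamma_\ell$ is then generated by $z\mapsto e^{l}z$, where $l$ is the length of $L$. The support disks along the edge are the half planes
\[
S_x=\{x<\arg z<x+\pi\},\qquad 0\le x\le\tau,
\]
taken in the universal cover of $\C-0$. The two ends $S_0$ and $S_\tau$ are disks $D_\Pi$, and each of the others has only $0$ and $\infty$ as ideal points. A closed subsector of $\{0<\arg z<\tau+\pi\}$ is compact modulo $\Gamma_\ell$, so it contains finitely many $\Gamma_\ell$-orbits of vertices. Call $V$ \emph{generic} if no vertex lies on the rays $\arg z=\pi$ and $\arg z=\tau$. Generic sets are dense.

\begin{lemma}\label{lower}
Let $\lambda$ be a weighted simple closed curve. Fix a variation in $N_\lambda$ of a pair $(Z,V)$ with $V$ generic. There is a constant $C$ with the following property. For every finite cover of $Z$, and every filling subset $V'$ of the preimage of $V$ in that cover, the induced variation satisfies
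\[
Q(V')\ge -C\,|V'| .
\]
\end{lemma}

\begin{proof}
We use the same $\Gamma$-equivariant lifts $\hat v$ for all covers. Choose $\eta$ with $0<\eta<\frac12\min(\tau,\pi)$ so that no vertex has argument in $[\pi,\pi+\eta]$ or in $[\tau-\eta,\tau]$. Call $S_\eta$, $S_{\tau-\eta}$ and their translates \emph{cut disks}. They divide $\mathcal R$ into \emph{pieces}: an open star around each $D_\Pi$, and a closed middle segment of each edge $\ell$. Let $o(t)$ be the piece containing $f(D_t)$. For each piece $o$ we will define, equivariantly, an antisymmetric function $s_o$ of two vertices such that
\begin{equation}\label{triangle}
q(u,v,w)\ge s_o(u,v)+s_o(v,w)+s_o(w,u)\qquad\text{when } t=(u,v,w),\ o=o(t).
\end{equation}

\emph{Prisms.} Normalize so that $D_\Pi$ is the upper half plane at all times. For a vertex $v\in D_\Pi$ let $\bar v$ be the conjugate point, with the conjugate lift. Set
\[
s_\Pi(v,w)=\tfrac12\big(q(\bar v,v,w)+q(\bar w,\bar v,w)\big).
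\]
The normalization is unique up to $SL_2(\R)$, so this is well defined. It is half the sum of $q$ over a triangulation of the quadrilateral $(v,w,\bar w,\bar v)$. These four points are concyclic, so the other diagonal gives the same sum, and $s_\Pi$ is antisymmetric. Conjugating three points changes the sign of $q$. Expanding the definitions therefore gives
\begin{multline}\label{prism}
2\big(q(u,v,w)-s_\Pi(u,v)-s_\Pi(v,w)-s_\Pi(w,u)\big)\\
=J(\bar u;u,v,w)+J(\bar v;\bar u,v,w)+J(\bar w;\bar u,\bar v,w).
\end{multline}
This is Leibon's decomposition of a prism into three ideal tetrahedra \cite{Le1}.

Suppose $f(D_t)$ lies in the star of $D_\Pi$. By the choice of $\eta$, the vertices of $t$ lie in $D_\Pi$. Moreover $D_t$ is a Euclidean disk whose center is in the upper half plane. This is clear if $f(D_t)=D_\Pi$. Otherwise lemma \ref{retract} puts the center on the middle ray of $f(D_t)$, which is within $\eta$ of the vertical. It follows that $\bar u$ is outside $\overline{D_t}$.

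Pass to the disk model with $u=0$ and $\bar u=\infty$. Then $(0,v,w)$ is a counterclockwise Euclidean triangle, so the geodesic triangle $(u,v,w)$ of $D_\Pi$ is positively oriented. Now center the disk model at $u$, $v$ and $w$ in turn. Reflecting a point keeps it on its ray from the center. So in each of the three terms on the right of (\ref{prism}) the first point is $\infty$ and the other three run counterclockwise. By (\ref{tet}) the terms are non-negative, which proves (\ref{triangle}) for the stars.

\emph{Cones.} Normalize so that the disks of $\ell$ are the $S_x$ at all times. This is possible because $\tau$ is constant. Give $\xi=\infty$ the constant lift $(1,0)$, and set
\[
s_\ell(v,w)=q(\xi,v,w)+G(w)-G(v),\qquad G(v)=\Re a_{\xi v}\,\Im a_{\xi v}.
\]
The normalization is unique up to a time dependent real dilation, which adds one real constant to all the $a_{\xi v}$. By (\ref{gauge}) this does not change $s_\ell$. So $s_\ell$ is well defined and equivariant. The difference between the two sides of (\ref{triangle}) is $J(\xi;u,v,w)$, which is non-negative because $\xi\notin\overline{D_t}$.

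\emph{Comparison.} Let $B$ be the cut disk between $\Pi$ and $\ell$. We claim that
\begin{equation}\label{compare}
|s_\ell(v,w)-s_\Pi(v,w)|\le C_1\qquad\text{for all distinct } v,w\in\Vt\cap B .
\end{equation}
Note that these vertices lie in $D_\Pi$. Rotation by the constant angle $\tau$ changes no $a_{\xi v}$. So whether $D_\Pi$ is $S_0$ or $S_\tau$, we may use the two normalizations above at once. Since $a_{v\bar v}$ is real and $a_{\xi\bar v}=\overline{a_{\xi v}}$, we have
\[
q(\xi,v,\bar v)=2G(v)-2F(v),\qquad F(v)=a_{v\bar v}\,\Im a_{\xi v}.
\]
Expanding as in (\ref{prism}),
\begin{align*}
J(\bar v;v,w,\xi)+J(\bar w;\bar v,w,\xi)
&=2q(\xi,v,w)-2s_\Pi(v,w)-q(\xi,v,\bar v)+q(\xi,w,\bar w)\\
&=2\big(s_\ell(v,w)-s_\Pi(v,w)+F(v)-F(w)\big).
\end{align*}
The function $F$ is $\Gamma_\ell$-invariant, so it is bounded on $\Vt\cap B$.

To bound the first $J$ we may fix $v$ and take $z_w=e^{nl}z_{w_0}$, with $w_0$ fixed and $n\in\mathbb Z$. Up to sign, this $J$ is given by (\ref{tet}) with $\zeta=(z_w-\bar z_v)/(z_v-\bar z_v)$. As $n\to-\infty$, $\zeta$ has a finite limit different from $0$ and $1$, and $\dot\zeta$ is bounded. As $n\to+\infty$, $|\zeta|$ is comparable to $e^{nl}$ and $\dot\zeta=O(ne^{nl})$, so $J=O(n^2e^{-nl})$. Up to sign, the second $J$ is the first with $v$ and $w$ exchanged and all the points conjugated. This proves (\ref{compare}). There are only two $\Gamma$-orbits of cut disks, so one constant $C_1$ serves for all of them.

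\emph{Counting.} Sum (\ref{triangle}) over the triangles of $V'$. If $t$ and $t'$ are the triangles to the left and right of $e$, we get
\[
Q(V')\ge\sum_e\big(s_{o(t)}(e)-s_{o(t')}(e)\big).
\]
Diagonals contribute nothing. For a Delaunay edge $e$, the map $f$ sends its pencil to a path from $f(D_t)$ to $f(D_{t'})$. This path passes through every cut disk $B$ between the pieces $o(t)$ and $o(t')$, and each such $B$ contains both ends of $e$. By (\ref{compare}), $Q(V')\ge-C_1n$, where $n$ counts the pairs $(e,B)$ such that $f(D)=B$ for some $D$ in the pencil of $e$. The count is modulo the fundamental group of the cover.

Fix $B$ and a vertex $v\in\Vt'\cap B$. In the Poincar\'e metric of $B$, the Voronoi cell of $v$ with respect to $\Vt'\cap B$ is a convex polygon. If $(e,B)$ is counted and $e$ ends at $v$, then the centers of those disks of the pencil which have closure in $B$ form a side of this polygon. By lemma \ref{retract} this side meets the core of $B$. The core is a geodesic, and a geodesic meets at most four sides of a convex polygon. Finally, $\Vt\cap B$ is finite modulo the stabilizer of $B$, so each vertex lies in at most $C_2$ cut disks, with $C_2$ depending only on $(Z,V)$. Hence $n\le4C_2|V'|$.
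\end{proof}

\subsection{Thinning: The Proof of Proposition \ref{positive}}\label{thinning}

We first show that $Q(V)\ge0$ when $\lambda$ is a weighted simple closed curve and $V$ is generic and filling. We construct covers of $Z$ of degree $d_k$, and filling subsets $V_k$ of the preimage of $V$, such that
\[
Q(V_k)/d_k\le Q(V)\qquad\text{and}\qquad r_k=|V_k|/d_k\to0 .
\]
Start with $V_0=V$. Given $V_k$, use the residual finiteness of $\Gamma$ to pass to a further finite cover in which no Delaunay edge joins a vertex to itself. Replacing $V_k$ by its preimage changes neither $Q(V_k)/d_k$ nor $r_k$. The Delaunay graph has at most $3|V_k|+3d_k|\chi|$ edges, so its average degree is at most $6+6|\chi|/r_k$. By Tur\'an's theorem it has an independent set of size at least $|V_k|/(7+6|\chi|/r_k)$. Delete this set to get $V_{k+1}$. By lemma \ref{delete} this does not increase $Q$, and
\[
r_{k+1}\le r_k-\frac{r_k^2}{7r_k+6|\chi|}.
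\]
So $r_k\to0$. Lemma \ref{lower} gives $Q(V)\ge-Cr_k$ for every $k$, and hence $Q(V)\ge0$.

Now let $\lambda$ be arbitrary. By lemma \ref{cone}, a tangent vector to $N_\lambda$ at a filling pair is a limit of tangent vectors to $N_{\lambda_k}$ at generic filling pairs, where the $\lambda_k$ are weighted simple closed curves. By continuity, $Q\ge0$ on the tangent space of $N_\lambda$. This conclusion holds on every closed surface, and in particular on all finite covers of $M$.

Suppose finally that $Q(V)=0$ for some tangent vector to $N_\lambda$. Whenever we pass to a cover and delete an independent set, $Q$ cannot increase and cannot become negative. So equality holds in lemma \ref{delete} at every such step. In a suitable cover the orbit of any given vertex $v$ is independent. Hence $v$ and its neighbors move by a single holomorphic vector field $A_v$.

Let $w$ be a neighbor of $v$, and let $u_\pm$ be the corners of $P_v$ adjacent to $w$. Delete the orbit of $v$ in a cover where this orbit is independent and contains no other neighbor of $w$. Then delete the orbit of $w$ in a further cover. The second deletion shows that $w$ moves by a single field $A$ together with the neighbors it has after the first deletion. These include at least two of its old neighbors, so $A=A_w$. They also include $u_\pm$, so $A=A_v$.

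Thus all the $A_v$ agree, and after subtracting this field we have $\dot z_v=0$ for all $v\in\Vt$. By equivariance the holonomy is stationary too. So the tangent vector is zero. \qed

\subsection{Boundary Control: The Proof of Lemma \ref{degenerate}}\label{boundary}

We will find a path in the dual graph along which angle sums become distances in the trees $\mathcal R_k$. We pass to subsequences freely.

\emph{Step 1: a path.} By fact \ref{delaunay}(b), $\log|X_{e_0}|\to\pm\infty$ for some edge $e_0$ of the lifted triangulation. Send its ends to $0$ and $\infty$. The ratio of the moduli of the two opposite vertices then tends to $0$ or $\infty$. Enumerate $\Vt$, and let $j_k\to\infty$ slowly. Between these two moduli there is an annulus centered at $0$ which contains none of the first $j_k$ vertices and whose modulus tends to infinity. Rescale so that its middle circle is the unit circle, and take a diagonal subsequence. Now every $z_v$ tends to $0$ or to $\infty$, and the two vertices opposite $e_0$ have different limits.

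Call an edge \emph{mixed} if its ends have different limits. A triangle with a mixed edge has exactly two. So $e_0$ extends to a path without backtracking,
\[
\dots,t_{-1},e_0,t_0,e_1,t_1,\dots,
\]
which crosses only mixed edges and may be periodic. Direct it so that the ends tending to $0$ are on its left. It turns in opposite directions in $t_{-1}$ and $t_0$, so it does not run around a link.

\emph{Step 2: a lift of the exponential map.} Let $H(\theta)=\{\Re(e^{-i\theta}z)>0\}$. The disk $D_{t_i}$ has boundary points tending to both $0$ and $\infty$, so we may assume that it converges to some $H(\theta_i)$. On any fixed annulus about $0$, the triangle $\Delta_{t_i}$ is eventually the region between two circular arcs, both converging to the ray of argument $\theta_i$. The lune of $e_i$ converges to the sector between consecutive rays, so we can take
\[
\theta_i-\theta_{i-1}=\psi^{e_i}.
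\]
No loop crosses only diagonals, so $\theta_i\to\pm\infty$ as $i\to\pm\infty$. Following these triangles and lunes gives holomorphic maps $\phi_k$ into $\Zt_k$ with
\[
\dev_k\circ\,\phi_k=\exp,
\]
defined on any given compact subset of $\C$ once $k$ is large. The curve $c_k(\theta)=\phi_k(i\theta)$ crosses $\Delta_{t_i}$ at time $\theta_i+o(1)$. From now on $\theta$ stays in a fixed bounded interval and $k$ is large.

We have $c_k(\theta+2\pi)\ne c_k(\theta)$. Otherwise $c_k$ would have period $2\pi$, by uniqueness of lifts. The triangles and lunes tile $\Zt_k-\Vt$, so we would have $t_j=t_0$ for some $j$ with $\theta_j-\theta_0=2\pi$. This would be a null-homotopic loop with $\psi=2\pi$ which is not a link, contrary to $(n_2)$.

\emph{Step 3: the support disks along $c_k$.} Let $B_k(\theta)=B(c_k(\theta))$ and fix a small $\epsilon>0$. A point $z\in\partial B_k(\theta)$ with $\epsilon<|z|<1/\epsilon$ can be reached from $e^{i\theta}$ by a path inside both the disk and this annulus, along which the argument varies by at most $2\pi$. The map $\phi_k$ lifts this path, including its end point. So $z$ is not ideal, and all the ideal points of $B_k(\theta)$ lie in $\{|z|\le\epsilon\}$ or in $\{|z|\ge1/\epsilon\}$.

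Both of these sets contain ideal points. Suppose, say, that only the first does. Send $e^{i\theta}$ to infinity and apply fact \ref{thurston}(b). The center of a smallest enclosing circle lies in the convex hull of its points of contact, so this circle has radius $O(\epsilon)$. In the original coordinate the complement of $B_k(\theta)$ then lies within $O(\epsilon)$ of $0$. So $B_k(\theta)$ contains the whole unit circle, and $c_k$ has period $2\pi$, contrary to step 2.

Every limit of $B_k(\theta)$ is therefore a half plane through $0$, and the cores converge to its middle ray. The core contains $e^{i\theta}$, so $B_k(\theta)\to H(\theta)$ uniformly in $\theta$.

\emph{Step 4: a geodesic in the tree.} The core of $B_k(\theta)$ has at most two sides running from near $0$ to near $\infty$, and they are almost radial. Its other sides miss the unit circle. So the core meets the unit circle in a point or in one short arc. Hence, on any interval of length $2$, the path $\theta\mapsto B_k(\theta)$ in $\mathcal R_k$ has connected point preimages, and so runs monotonically along a segment. It is not constant on any interval of length $1$. A local geodesic in a tree is a geodesic, so the whole path runs monotonically along a geodesic.

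Let $B$ and $B'$ be two disks of this path which meet, with defining functions $h$ and $h'$, and put $\delta=h-h'$. At an ideal point of $B$ we have $\delta\ge0$, and at an ideal point of $B'$ we have $\delta\le0$. So $\delta$ has a zero in $\{|z|\le\epsilon\}$, and $\delta/|z|^2$ has a zero in $\{|z|\ge1/\epsilon\}$, possibly at $\infty$. Thus
\[
|\delta_0|\le2\epsilon|\delta_1|+\epsilon^2|\delta_2|,\qquad
|\delta_2|\le2\epsilon|\delta_1|+\epsilon^2|\delta_0| .
\]
These give $|\delta_0|,|\delta_2|\le3\epsilon|\delta_1|$, and therefore
\[
\angle(B,B')^2\ge2-2\langle B,B'\rangle=|\delta_1|^2-\delta_0\delta_2\ge(1-9\epsilon^2)|\delta_1|^2 .
\]
Applying this to subdivisions and using fact \ref{thurston}(d), we obtain
\[
\sqrt{1-9\epsilon^2}\;|h_1-h_1'|\le d(B,B')\le\angle(B,B').
\]
The coefficient $h_1$ of $B_k(\theta)$ tends to $e^{i\theta}$. Add these inequalities over a partition of $[\theta,\theta']$, let $k\to\infty$, and then let $\epsilon$ and the mesh tend to $0$. We get
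\begin{equation}\label{speed}
d\big(B_k(\theta),B_k(\theta')\big)\to|\theta-\theta'| .
\end{equation}

\emph{Step 5: closing up.} Let $y_i=f(D_{t_i})\in\mathcal R_k$. This disk contains $D_{t_i}$. It meets $B_k(\theta_i)$, so it omits a point near $0$ and a point near $\infty$. Hence it also converges to $H(\theta_i)$, and $d(y_i,B_k(\theta_i))\to0$.

The triangulation $\T$ is finite, and infinitely many of the $\psi^{e_i}$ are positive. So there are $i<j$ with $\psi^{e_i}>0$, and $g\in\Gamma$ taking $(t_{i-1},e_i,t_i)$ to $(t_{j-1},e_j,t_j)$. The edges $e_{i+1},\dots,e_j$ form a loop $\gamma$ representing $g$, with $\psi(\gamma)=\theta_j-\theta_i$.

By equivariance, $g$ takes $[y_{i-1},y_i]$ to $[y_{j-1},y_j]$. By (\ref{speed}), these four points are within $o(1)$ of the points at positions $\theta_{i-1}<\theta_i\le\theta_{j-1}<\theta_j$ on a geodesic. So $g$ moves the middle third of the first segment forward along this geodesic, keeping its direction, by $\theta_j-\theta_i+o(1)$. A segment moved in this way lies on the axis of $g$. By fact \ref{thurston}(c), $i(\lambda_k,\gamma)\to\psi(\gamma)$. \qed

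\section{The Linear Argument}\label{linear}

It remains to see that $(n_3^\lambda)$ is necessary, and that it amounts to finitely many inequalities.

Let $D$ be a disk in an open set $Y\subset\Zt$, with an ideal point $z$ in $Y$. Every disk of $Y$ containing $D$ is tangent to it at $z$. These disks are nested, and their union is a maximal disk of $Y$. We call it the \emph{inflation} of $D$.

\begin{observation}\label{inflate}
If $D'$ is a disk of $Y$ meeting $D$, then inflating $D$ does not decrease $\langle D,D'\rangle$.
\end{observation}

\begin{proof}
Put $z=\infty$. Then $D$ is a half plane, and inflation increases $h_0$ while fixing $h_1$ and $h_2=0$. The disk $D'$ does not contain the ideal point $\infty$, so $h_2'\le0$. Now use (\ref{pairing}).
\end{proof}

\begin{lemma}\label{necessary}
Every pattern with grafting lamination $\lambda$ satisfies $(n_3^\lambda)$.
\end{lemma}

\begin{proof}
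Let $\gamma$ be a loop representing $g\in\Gamma$. Lift $n$ turns of $\gamma$ to a path $t_0,e_1,t_1,\dots,e_r,t_r=g^nt_0$, and let $D_i=D_{t_i}$. Consecutive disks meet, and $\langle D_{i-1},D_i\rangle=\cos\psi^{e_i}$.

Enumerate $\Vt=\{v_1,v_2,\dots\}$ and let $Y_k=\Zt-\{v_j:j>k\}$. By observation \ref{finite} every disk of $Y_k$ is bounded. So a maximal disk of $Y_k$ has at least two of the points $v_j$ with $j>k$ on its boundary, and hence it has an ideal point in $Y_{k+1}$. The $D_i$ are maximal in $Y_0$. Inflate them, one at a time, in $Y_1$, then in $Y_2$, and so on. The union of the successive inflations of $D_i$ is a disk. Its closure contains infinitely many vertices, so it has an ideal point in $\Zt$, and we inflate it once more. By observation \ref{inflate} we end with maximal disks $D_i^*\supset D_i$ of $\Zt$ such that
\[
\angle(D_{i-1}^*,D_i^*)\le\psi^{e_i}.
\]

A maximal disk $D^*$ may have only one ideal point. However, as bounded disks $D$ exhaust $D^*$, the support disks $f(D)$ converge to $D^*$, because any limit is a disk containing $D^*$. Fix $x\in D_0$. We thus obtain support disks $B_0\ni x,\ B_1,\dots,\ B_r\ni g^nx$ such that consecutive ones meet and their angles sum to at most $n\psi(\gamma)+1$. By fact \ref{thurston}(d),
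\[
n\,i(\lambda,\gamma)\le d\big(B(x),g^nB(x)\big)\le n\psi(\gamma)+1+2\pi .
\]
Letting $n\to\infty$ gives $i(\lambda,\gamma)\le\psi(\gamma)$.

By corollary \ref{local} there is also a pattern with the same angles and lamination $(1+\epsilon)\lambda$, for some $\epsilon>0$. So $(1+\epsilon)\,i(\lambda,\gamma)\le\psi(\gamma)$. No loop crosses only diagonals, so $\psi(\gamma)>0$, and the strict inequality follows.
\end{proof}

\begin{lemma}\label{few}
Let $p\in[0,\pi)^E$. If $\psi(\gamma)>i(\lambda,\gamma)$ for the loops which cross no edge twice in the same direction, then $(n_3^\lambda)$ holds.
\end{lemma}

\begin{proof}
Translation lengths in an $\R$-tree satisfy $\|gh\|\le\max(\|g\|+\|h\|,\|gh^{-1}\|)$; see \cite[(1.11)]{CM}. We induct on the number of edges crossed. If $\gamma$ crosses an edge twice in the same direction, then $\gamma=\gamma_1\gamma_2$ for two shorter loops which both begin with that crossing. By induction,
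\[
i(\lambda,\gamma_1)+i(\lambda,\gamma_2)<\psi(\gamma_1)+\psi(\gamma_2)=\psi(\gamma).
\]
In particular $\psi(\gamma)>0$. The closed path $\gamma_1\gamma_2^{-1}$ backtracks, so it reduces to a point or to a shorter loop whose angle sum is at most $\psi(\gamma)$. In either case $i(\lambda,\gamma_1\gamma_2^{-1})<\psi(\gamma)$. Hence $i(\lambda,\gamma)<\psi(\gamma)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main} and theorem \ref{coords}(a)]
We have shown that the three conditions are necessary. Since $(n_3^\lambda)$ implies $(n_3^0)$, we may assume for the rest that $p$ satisfies $(n_1)$, $(n_2)$ and $(n_3^0)$.

The set $K(p)$ is open by lemma \ref{few}, and it is star-shaped about $0$. It is bounded because every essential curve is homotopic to a loop. By lemma \ref{necessary} and corollary \ref{local}, $\beta$ is a local homeomorphism from $\Pat(p)$ to $K(p)$. It is also proper: if patterns leave every compact set while their laminations converge to $\lambda$, then lemma \ref{degenerate} gives a loop with $i(\lambda,\gamma)=\psi(\gamma)$, so $\lambda\notin K(p)$.

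Therefore the number of points in $\beta^{-1}(\lambda)$ is constant on the connected set $K(p)$. By the known case $\lambda=0$, this number is $1$.
\end{proof}

\begin{proof}[Proof of theorem \ref{coords}(b)]
Let $\delta$ be a tangent vector to $\Pat(p)$ with $d\mu(\delta)=0$. By fact \ref{bonahon}(b), its image in $\Proj$ is $d\varphi_\nu(i\dot\lambda)$ for a real cocycle $\dot\lambda$. The image of $-i\delta$ is then $d\varphi_\nu(\dot\lambda)$, so $-i\delta$ is tangent to $N_\lambda$ by fact \ref{bonahon}(a). Since $Q$ is Hermitian, (\ref{schlafli}) gives $Q(-i\delta)=Q(\delta)=0$. Proposition \ref{positive} now shows that $\delta=0$. So $\mu$ is a local $C^1$ diffeomorphism.

Next we check that $\mu$ is proper; compare \cite{SY}. Suppose patterns leave every compact set while their metrics $m_k$ stay in a compact set. As $K(p)$ is bounded, the $Z_k$ stay in a compact subset of $\Proj$. By compactness there is then a constant $C$ such that every $x\in\Zt_k$ lies in a disk whose Poincar\'e metric at $x$ is at most $C$ times that of $\Zt_k$.

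Take $x=\phi_k(0)$ as in section \ref{boundary}, and measure both metrics in the developed coordinate, where $x=1$. The disk omits the ideal points of $B_k(0)$ near $0$ and near $\infty$, so its metric at $x$ is bounded below. But the $\phi_k$ are defined on larger and larger disks, so by the Schwarz lemma the metric of $\Zt_k$ at $x$ tends to $0$. This is a contradiction.

Thus $\mu$ is a covering map. Its domain is connected by part (a), and $\Teich$ is simply connected, so $\mu$ is a diffeomorphism.
\end{proof}

\section{Generalizations and Comments}\label{comments}

\subsection{Circle Packings}

Fix a triangulation of $M$ whose lift to the universal cover is simplicial, and consider circle packings having it as their nerve. Add the circle through the three points of tangency of each interstice. As Thurston observed, this identifies the packings with the ideal disk patterns on the medial decomposition having all angles equal to $\pi/2$; see \cite[Section 2]{SY}. A hyperbolic packing exists \cite{Th}, so these angles satisfy the hypotheses of theorem \ref{coords}.

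\begin{corollary}
For every hyperbolic metric $m$ there is exactly one $\lambda$ such that $\Gr_\lambda m$ carries a circle packing with the given nerve, and the packing is unique. The packing and its surface are also determined by $\lambda$ alone. A lamination $\lambda$ occurs if and only if $i(\lambda,\gamma)<\frac\pi2|\gamma|$ for every loop $\gamma$ in the graph dual to the medial decomposition, where $|\gamma|$ is the number of edges of $\gamma$.
\end{corollary}

\subsection{Symmetry and Boundary}

By uniqueness, any automorphism of $\T$ which preserves $p$ and $\lambda$ is realized by a projective or anti-projective automorphism of the pattern. So theorem \ref{main} applies to a non-orientable surface through its orientation cover, and to a surface with boundary through its double. In the second case one doubles the angles $\psi^e\in[0,\pi/2)$ on the boundary edges and takes a symmetric lamination on the double. The boundary is then fixed by an anti-projective involution, so it is locally circular. For $\lambda=0$ it is geodesic, which is the setting of \cite{Le1}.

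\subsection{Two Questions}

\begin{enumerate}
\item \textbf{Cone points.} For $\lambda=0$, Leibon also allows cone singularities at the vertices, and we have not treated these. Our argument makes the density of vertices tend to zero, and a singular vertex cannot be deleted. Does theorem \ref{main} hold for grafted cone surfaces with cone angles less than $\pi$?

\item \textbf{The hyperideal case.} Suppose $(n_1)$ is relaxed to $\psi(\gamma)\ge2\pi$, so that the vertices of the polyhedral surface may lie beyond infinity. Are $(n_2)$ and $(n_3^\lambda)$ still the only other conditions, and is the surface still unique?
\end{enumerate}

\end{document}
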